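\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Til}{\mathsf{Til}}
\newcommand{\Spa}{\mathsf{Spa}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\Cov}{\mathsf{Cov}}
\renewcommand{\subset}{\subseteq}

\title{Tiling dense hypergraphs by switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
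A theorem of Lang states that a large hypergraph has a perfect tiling if it robustly avoids the barriers of space, divisibility and covering.
We give a short, self-contained proof that consists of a single augmenting step: a tiling that is not perfect can be enlarged by rearranging a bounded number of its tiles.
The proof uses no absorbers, almost perfect tilings, blow-up covers or regularity, and it needs less robustness than the original.
The same step shows that the space condition alone yields a tiling that misses only a constant number of vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

When can the vertices of a dense hypergraph be partitioned into copies of a fixed tile?
For graphs of large minimum degree, this is answered by theorems of Hajnal and Szemer\'edi~\cite{HS70} and of K\"uhn and Osthus~\cite{KO09}.
For hypergraphs most thresholds are unknown, but the possible obstacles are understood.
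Following work of Keevash and Mycroft~\cite{KM15} on matchings, Lang~\cite{Lan23} showed that a perfect tiling exists whenever three necessary conditions hold in most induced subgraphs of constant order through each vertex.
His theorem unifies many earlier results and is now used as a black box, for example by Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP26}.

The proofs known to us first cover nearly all vertices with blow-ups and then deal with the remainder by a separate argument.
We show that one local switching can replace both stages.
The only outside facts required are Jensen's inequality and that a non-empty rational polytope has a rational point.

\subsection*{Threshold decompositions}

We first recall the best known consequence of Lang's theorem.
Let $F$ and $G$ be $k$-uniform hypergraphs (\emph{$k$-graphs}), where $F$ has $m$ vertices.
A \emph{homomorphism} is a map $\phi\colon V(F)\to V(G)$ under which the image of each edge is an edge.
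Consider weights $w(\phi)$ on the homomorphisms such that $\sum_\phi w(\phi)|\phi^{-1}(v)|=1$ for all $v\in V(G)$.
We write
\begin{itemize}
\item $G\in\Til_F$ if $V(G)$ can be partitioned into copies of $F$,
\item $G\in\Spa_F$ if there are non-negative weights as above,
\item $G\in\Div_F$ if there are integer weights as above, and
\item $G\in\Cov_F$ if each vertex of $G$ has exactly one preimage under some homomorphism.
\end{itemize}
Let $\delta_d(G)$ be the least number of edges through a set of $d$ vertices.
For each of these four properties $\mathsf P$, the \emph{threshold} $\delta_d(\mathsf P)$ is the infimum of the $\delta\in[0,1]$ for which the following holds: if $\mu>0$ and $n$ is a large enough multiple of $m$, then all $n$-vertex $k$-graphs $G$ with $\delta_d(G)\geq(\delta+\mu)\binom{n-d}{k-d}$ belong to $\mathsf P$.

\begin{theorem}[Lang]\label{thm:thresholds}
If $F$ is a $k$-graph and $1\leq d<k$, then
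\[
\delta_d(\Til_F)=\max\{\delta_d(\Spa_F),\,\delta_d(\Div_F),\,\delta_d(\Cov_F)\}\,.
\]
\end{theorem}

\subsection*{Overview}

In Section~\ref{sec:framework} we state Lang's main theorem in a slightly stronger form (Theorem~\ref{thm:main}), deduce Theorem~\ref{thm:thresholds} and discuss earlier work.
Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}.
In Section~\ref{sec:conclusion} we consider the space condition on its own.
The appendix holds a routine estimate that is needed only for Theorem~\ref{thm:thresholds}.

\section{The general framework}\label{sec:framework}

The definitions in this section are those of Lang~\cite[Section 2]{Lan23}, in condensed notation.

\subsection*{Directed hypergraphs}

Let $[m]=\{1,\dots,m\}$.
An \emph{$m$-digraph} $H$ on a finite set $V=V(H)$ is a set of tuples $e\in V^m$, its \emph{edges}, which we also view as maps $[m]\to V$.
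Entries may repeat, and the vector $\one_e\in\Z^V$ records how often each vertex occurs in $e$.
For $S\subset V$, we write $\one_S$ for the indicator vector of $S$ and $H[S]$ for the $m$-digraph $H\cap S^m$ on $S$.
A \emph{matching} is a set of pairwise disjoint injective edges, and it is \emph{perfect} if it covers $V$.

\subsection*{Fissility}

Let $R$ be an $m$-digraph, and let $\cV=\{V_a\}_{a\in V(R)}$ be pairwise disjoint non-empty sets, called \emph{clusters}.
The \emph{blow-up} $R(\cV)$ consists of all tuples $\psi\circ f$, where $f\in R$ and $\psi$ selects a vertex $\psi(a)\in V_a$ from each cluster.
An edge $f\in R$ is \emph{ample} if $|V_a|\geq\one_f(a)$ for all $a\in V(R)$.

\begin{definition}[Fissility]
An $m$-digraph $H$ is \emph{fissile} if, whenever $R(\cV)\subset H$ and $f\in R$ is ample, $H$ has an injective edge $e$ with $e(i)\in V_{f(i)}$ for all $i\in[m]$.
\end{definition}

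\subsection*{Obstacles to perfect matchings}

An $m$-digraph $H$ on $V$ with a perfect matching has the following three properties.
\begin{itemize}
\item \emph{Space} ($\Spa$): $\one_V$ is a non-negative real combination of the vectors $\one_e$ with $e\in H$.
\item \emph{Divisibility} ($\Div$): $\one_V$ is an integer combination of these vectors.
\item \emph{Covering} ($\Cov$): for each $v\in V$, some $e\in H$ has $\one_e(v)=1$.
\end{itemize}
We call a set $S\subset V$ \emph{good} in $H$ if $H[S]$ has all three properties.

\begin{definition}[Robustness]
An $n$-vertex $m$-digraph $H$ satisfies a property $\mathsf P$ \emph{$(\delta,s)$-robustly} if each vertex lies in at least $\delta\binom{n-1}{s-1}$ sets $S$ of size $s$ with $H[S]\in\mathsf P$.
\end{definition}

\subsection*{Sufficient conditions}

We prove the following statement.

\begin{theorem}[Main result]\label{thm:main}
Let $2\leq m\leq s$ and $0<\eps\leq1/m$, and let $n$ be a sufficiently large multiple of $m$.
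Suppose that a fissile $m$-digraph $H$ on $n$ vertices satisfies $\Spa\cap\Div\cap\Cov$ $(1-1/m+\eps,s)$-robustly.
Then $H$ has a perfect matching.
\end{theorem}

Lang's main theorem~\cite[Theorem 2.8]{Lan23} is the same statement with $1-1/s^2$ in place of $1-1/m+\eps$.
Since $s^2\geq2m$, it follows by taking $\eps=1/(2m)$.

\subsection*{Example application}

The threshold decomposition is deduced as in~\cite{Lan23}.

\begin{proof}[Proof of Theorem~\ref{thm:thresholds}]
Let $V(F)=[m]$.
We may assume that $m\geq2$, as otherwise all four thresholds vanish.
Write $\delta$ for the maximum in the statement.
Since $\Til_F$ implies the other three properties, $\delta_d(\Til_F)\geq\delta$.
For the converse, fix $\mu>0$, a large multiple $s$ of $m$ and a much larger multiple $n$ of $m$.
Let $G$ be an $n$-vertex $k$-graph with $\delta_d(G)\geq(\delta+\mu)\binom{n-d}{k-d}$, and let $H$ be the $m$-digraph of all homomorphisms from $F$ to $G$.

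To see that $H$ is fissile, let $R(\cV)\subset H$ and let $f\in R$ be ample.
Choose an injective tuple $e$ with $e(i)\in V_{f(i)}$ for all $i$, and let $K$ be an edge of $F$.
Each tuple $\psi\circ f$ of the blow-up is a homomorphism, so $f$ is injective on $K$.
Hence one of these tuples agrees with $e$ on $K$, which gives $e(K)\in G$.
Thus $e\in H$.

By the choice of $\delta$ and $s$, every $s$-set $S$ with $\delta_d(G[S])\geq(\delta+\mu/2)\binom{s-d}{k-d}$ is good in $H$.
So $H$ satisfies $\Spa\cap\Div\cap\Cov$ $(1-1/s^2,s)$-robustly by Lemma~\ref{lem:inheritance}.
Theorem~\ref{thm:main} gives a perfect matching of $H$, which means that $G\in\Til_F$.
\end{proof}

\subsection*{Related work}

Lang's proof~\cite{Lan23} follows the Absorption Method.
He obtains an almost perfect matching from a tiling by blow-ups, which is built in many rounds with shrinking clusters, each round using the Daykin--H\"aggkvist theorem~\cite{DH81} in a reduced hypergraph.
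For the remaining vertices, he boosts the robustness by a concentration argument, derives lattice completeness, counts absorbers and selects an absorbing set at random.
He also points out that absorption can be traded for the blow-up covers of Lang and Sanhueza-Matamala~\cite{LS24a,LS24b}.
That route still starts from an almost spanning family of blow-ups, which must then be extended to all vertices and connected.
Wang and Wei~\cite{WW26} recently gave an elementary construction of such covers for cliques in graphs, again in two stages.
None of these constructions is needed here.

Our argument does draw on several known ideas.
Exchanging the rows of an array of vertices for its columns is the classic argument behind the Daykin--H\"aggkvist theorem.
Coulson, Keevash, Perarnau and Yepremyan~\cite{CKPY20} used switchings of this kind to pass between perfect tilings, in a setting where the columns are already known to have perfect tilings.
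From Lang~\cite{Lan23} we take the idea of colouring samples by the digraph they induce and applying a theorem of Erd\H{o}s~\cite{Erd64} to one colour, as well as the use of the covering property at vertices that cannot be blown up.
Removing the negative coefficients of an integral solution with the help of a non-negative one goes back to design theory~\cite{GJ73,Wil73}.
What appears to be new is to apply Erd\H{o}s' theorem to the \emph{tiles} of the current tiling in place of the vertices, and to calculate modulo these tiles.

\section{Proof of the main result}\label{sec:proof}

\subsection*{Proof outline}

Partition $V(H)$ into sets of size $m$, called \emph{blocks}.
A block is \emph{bad} if it is not the vertex set of an edge.
We want to get rid of a bad block $X$ without creating new ones.
Suppose first that $s=m$ and that all edges are injective.
Write $X$ and $m-1$ random blocks, each in random order, as the rows of a square.
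Each column fails to be an edge with probability less than $1/m$.
So for some outcome we can replace the rows by the columns.

In general the columns are merely good.
To turn weighted edges into a matching, we need many interchangeable copies of each vertex.
We obtain them by finding many interchangeable copies of each \emph{row} other than $X$.
The resulting structure is a union of blocks, so it can be rematched without affecting the rest of the partition.
In return, we may only use edges that run across the rows, and we must use all positions of a row equally often.
With enough rows, this is possible by a short calculation.

\subsection*{Details}

The augmenting step reads as follows.

\begin{proposition}[Switching]\label{prp:switching}
Under the assumptions of Theorem~\ref{thm:main}, let $\cB$ be a partition of $V(H)$ into blocks, and let $X\in\cB$.
Then there is a union $U$ of at most $C=C(m,s,\eps)$ blocks such that $X\subset U$ and $H[U]$ has a perfect matching.
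\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\cB$ with as few bad blocks as possible.
If some block $X$ is bad, take $U$ from Proposition~\ref{prp:switching} and replace the blocks in $U$ by the edges of a perfect matching of $H[U]$.
This lowers the number of bad blocks, a contradiction.
\end{proof}

\subsection{Preliminaries}

We use the standard counting form of Erd\H{o}s' theorem~\cite{Erd64,ES83}, and include its usual proof.

\begin{lemma}[Boxes]\label{lem:box}
Let $\Omega_1,\dots,\Omega_r$ be non-empty finite sets, and let $E\subset\Omega_1\times\dots\times\Omega_r$ have density $\gamma$.
Choose $x_i^h\in\Omega_i$ for $i\in[r]$ and $h\in[b]$ uniformly and independently.
Then with probability at least $\gamma^{b^r}$,
\begin{equation}\label{eq:box}
(x_1^{h_1},\dots,x_r^{h_r})\in E\quad\text{for all }h_1,\dots,h_r\in[b]\,.
\end{equation}
\end{lemma}

\begin{proof}
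Let $A_i$ be the event that the inclusion in~\eqref{eq:box} holds whenever $h_{i+1}=\dots=h_r=1$.
So $\Pr(A_0)=\gamma$, and $A_r$ is the event~\eqref{eq:box}.
For $i\in[r]$, condition on all samples except $x_i^1,\dots,x_i^b$.
Then $A_{i-1}$ is a condition on $x_i^1$, which holds with some probability $Z$, and $A_i$ says that each of $x_i^1,\dots,x_i^b$ meets this condition.
By Jensen's inequality, $\Pr(A_i)=\Exp[Z^b]\geq\Exp[Z]^b=\Pr(A_{i-1})^b$.
\end{proof}

\subsection{Switching}

For $r\geq1$, consider the \emph{grid} $I=\{0,1,\dots,r\}\times[m]$, in which the \emph{cell} $(i,j)$ lies in \emph{row} $i$.
A set of cells is \emph{crossing} if it has at most one cell in each row.
A tuple of cells is crossing if its set of entries is, so a crossing tuple may repeat a cell.

\begin{definition}[Richness]
An $m$-digraph $R$ on $I$ is \emph{rich} if for every $(y_1,\dots,y_m)\in I^m$ there is a set of rows $J\subset[r]$, containing none of the cells $y_1,\dots,y_m$, such that the crossing sets
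\begin{equation}\label{eq:columns}
S_j=\{y_j\}\cup(J\times\{j\})\,,\qquad j\in[m]\,,
\end{equation}
are all good in $R$.
\end{definition}

In the setting of Proposition~\ref{prp:switching}, let $\Omega\subset V(H)^m$ be the set of all orderings of all blocks of $\cB$, and fix an ordering $x_0$ of $X$.
Each $x=(x_1,\dots,x_r)\in\Omega^r$ fills the grid with vertices by the map
\[
\phi_x\colon I\to V(H)\,,\qquad\phi_x(i,j)=x_i(j)\,.
\]
The \emph{pattern} of $x$ is the $m$-digraph $R_x=\{f\in I^m\colon\phi_x\circ f\in H\}$ on $I$.
The next two lemmas are proved in Sections~\ref{sec:sampling} and~\ref{sec:allocation}.

\begin{lemma}[Sampling]\label{lem:sampling}
There is $r=r(m,s,\eps)$ such that, for large $n$, at least half of all $x\in\Omega^r$ have a rich pattern.
\end{lemma}

\begin{lemma}[Allocation]\label{lem:allocation}
Let $R$ be a rich $m$-digraph on $I$.
Then there are crossing edges $f_1,\dots,f_\ell\in R$, not necessarily distinct, and integers $b_0=1$ and $b_1,\dots,b_r\geq0$ such that $\one_{f_1}+\dots+\one_{f_\ell}$ takes the value $b_i$ on every cell of row $i$, for each $0\leq i\leq r$.
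\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prp:switching}]
Take $r$ from Lemma~\ref{lem:sampling}, and let $N$ be the number of $m$-digraphs on~$I$.
Apply Lemma~\ref{lem:allocation} to each rich one, and let $b$ be the largest of all the resulting numbers $b_i$.
Note that $r$, $N$ and $b$ depend only on $m$, $s$ and $\eps$.

By Lemma~\ref{lem:sampling}, there is a rich $R$ such that $E=\{x\in\Omega^r\colon R_x=R\}$ has density at least $1/(2N)$.
Choose $x_i^h\in\Omega$ for $i\in[r]$ and $h\in[b]$ uniformly and independently, and put $x_0^1=x_0$.
The probability that two of these $rb+1$ tuples come from the same block is at most $(rb+1)^2m/n$, which is less than $(2N)^{-b^r}$ for large $n$.
So by Lemma~\ref{lem:box}, we can fix an outcome in which the blocks are distinct and~\eqref{eq:box} holds.

Let $f_1,\dots,f_\ell$ and $b_0,\dots,b_r$ be the edges and numbers chosen for $R$.
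For a cell $a=(i,j)$, set
\[
V_a=\{x_i^h(j)\colon1\leq h\leq b_i\}\,.
\]
These sets are pairwise disjoint, and their union $U$ consists of $X$ and at most $rb$ other blocks.
Since $|V_a|=b_i=\sum_p\one_{f_p}(a)$, we can split each $V_a$ into sets $V_a^1,\dots,V_a^\ell$ with $|V_a^p|=\one_{f_p}(a)$.
Then the sets $U_p=\bigcup_aV_a^p$ have size $m$ and partition $U$.

It remains to find an injective edge in each $U_p$.
Select any vertex $\psi(a)\in V_a^p$ for each cell $a$ that occurs in $f_p$.
As $f_p$ is crossing, this involves at most one tuple $x_i^h$ for each row $i$.
Hence some $x=(x_1^{h_1},\dots,x_r^{h_r})$ satisfies $\psi\circ f_p=\phi_x\circ f_p$.
By~\eqref{eq:box} we have $R_x=R$, and so $\psi\circ f_p\in H$.
Thus $H$ contains the blow-up of the single edge $f_p$ whose clusters are the non-empty sets $V_a^p$.
The edge $f_p$ is ample in this blow-up, so fissility gives an injective edge in $U_p$.
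\end{proof}

\subsection{Sampling}\label{sec:sampling}

This is the only place where robustness is used.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Choose $t>m$ with $(tsm)^m(1-\eps)^{t-m}\leq1/2$.
Put $r=t(s-1)$, so that $|I|\leq tsm$, and split $[r]$ into $t$ \emph{groups} of $s-1$ rows each.
Let $x\in\Omega^r$ be uniformly random.

Fix $y=(y_1,\dots,y_m)\in I^m$, and condition on the tuples $x_i$ in the rows of these cells.
At least $t-m$ groups avoid these rows.
Let $J$ be such a group, and define $S_1,\dots,S_m$ by~\eqref{eq:columns}.
For fixed $j$, the vertices $x_i(j)$ with $i\in J$ are independent and uniform in $V(H)$, because $\cB$ is a partition.
By robustness at the vertex $\phi_x(y_j)$, the set $\phi_x(S_j)$ is therefore a good $s$-set in $H$ with probability at least
\[
\Big(1-\frac1m+\eps\Big)\binom{n-1}{s-1}\frac{(s-1)!}{n^{s-1}}\geq1-\frac1m+\frac\eps2\,.
\]
In this case $\phi_x$ is injective on $S_j$, so it is an isomorphism from $R_x[S_j]$ to $H[\phi_x(S_j)]$, and $S_j$ is good in $R_x$.
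By the union bound, $S_1,\dots,S_m$ are all good with probability at least $m\eps/2\geq\eps$.

Under our conditioning, these events are independent for different groups $J$.
So the probability that no group works for $y$ is at most $(1-\eps)^{t-m}$.
Summing over the at most $(tsm)^m$ choices of $y$ shows that $R_x$ is rich with probability at least $1/2$.
\end{proof}

\subsection{Allocation}\label{sec:allocation}

Each of the three properties now enters exactly once.

\begin{proof}[Proof of Lemma~\ref{lem:allocation}]
Let $W=[r]\times[m]$ be the grid without row $0$.
Let $\Gamma\subset\Z^W$ be the group of vectors whose coordinate sum is divisible by $m$.
Call $\mathbf c\in\Z^W$ \emph{flat} if it is constant on each row.
Let $\Sigma\subset\Gamma$ be the set of all vectors
\begin{equation}\label{eq:sigma}
\mathbf c+\sum_f w_f\one_f\,,
\end{equation}
where $\mathbf c$ is flat, $f$ runs over the crossing edges of $R[W]$ and the $w_f$ are non-negative integers.
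The set $\Sigma$ is closed under addition.
We shall show that $\Sigma=\Gamma$, starting from the following fact:
\begin{equation}\label{eq:generate}
\text{each $\mathbf u\in\Gamma$ is a flat vector plus a sum of vectors $\one_S$ with $S\subset W$ good and crossing.}
\end{equation}
Indeed, after adding a large constant to all coordinates, we may assume that $\mathbf u$ is non-negative.
Its coordinate sum is still divisible by $m$, so $\mathbf u$ is a sum of vectors $\one_y$ with $y\in W^m$.
For each such $y$, richness gives $\one_y=\one_{S_1}+\dots+\one_{S_m}-\one_{J\times[m]}$, and the last term is flat.
This proves~\eqref{eq:generate}.

\smallskip
\emph{Space.}
If $S\subset W$ is good and crossing, then $\one_S$ is a non-negative combination of the vectors $\one_f$ with $f\in R[S]$, and all these edges are crossing.
The possible coefficients form a rational polytope, so we may take them to be rational.
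Let $q\geq1$ be a common denominator for all such sets $S$.
Then $q\one_S\in\Sigma$ for each of them, and~\eqref{eq:generate} gives $q\Gamma\subset\Sigma$.

\smallskip
\emph{Divisibility.}
By~\eqref{eq:generate} and the divisibility property of good sets, each $\mathbf u\in\Gamma$ has the form~\eqref{eq:sigma} with integers $w_f$ that may be negative.
Replacing each $w_f$ by its remainder in $\{0,\dots,q-1\}$ gives a vector of $\Sigma$ that differs from $\mathbf u$ by an element of $q\Gamma$.
So $\mathbf u\in\Sigma+q\Gamma\subset\Sigma$, and hence $\Sigma=\Gamma$.

\smallskip
\emph{Covering.}
Apply richness with $y_j=(0,j)$ for $j\in[m]$.
By the covering property, each $R[S_j]$ has an edge $e_j$ in which $(0,j)$ occurs exactly once.
This edge is crossing, and its other entries lie in~$W$.
So $\one_{e_1}+\dots+\one_{e_m}$ equals $1$ on row $0$, and its restriction $\mathbf u$ to $W$ has coordinate sum $m(m-1)$.
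Thus $-\mathbf u\in\Gamma=\Sigma$, and we can write $-\mathbf u$ in the form~\eqref{eq:sigma} with all $w_f\geq0$.
Take $e_1,\dots,e_m$ together with $w_f$ copies of each $f$.
The vectors of these edges add up to $1$ on row $0$ and to the flat vector $-\mathbf c$ on $W$, which is therefore non-negative.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

\subsection*{The space condition alone}

Lang~\cite[Section 9]{Lan23} suggested that without the divisibility condition one should still be able to match all but a constant number of vertices.
Switching confirms this, and the covering condition can be dropped as well.

\begin{proposition}
Let $2\leq m\leq s$ and $0<\eps\leq1/m$.
If a fissile $m$-digraph $H$ satisfies $\Spa$ $(1-1/m+\eps,s)$-robustly, then it has a matching that misses at most $C=C(m,s,\eps)$ vertices.
\end{proposition}

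\begin{proof}
We may assume that the order $n$ of $H$ is large.
Fissility passes to induced subgraphs, so after deleting fewer than $m$ vertices and halving $\eps$, we may also assume that $m$ divides $n$.
Take a partition into blocks for which the number $L$ of bad blocks is minimal, and suppose that $L\geq1$.

We use patterns on the grid $[s]\times[m]$, which has no row $0$.
Let $N$ be the number of $m$-digraphs on this grid.
Let $\Omega_1$ consist of the orderings of the bad blocks, and let $\Omega_2=\dots=\Omega_s$ consist of the orderings of all blocks.
Choose $x\in\Omega_1\times\dots\times\Omega_s$ uniformly.
Conditioning on $x_1$, the estimate of Section~\ref{sec:sampling} shows that with probability at least $\eps$, every column of the grid induces a subgraph of $R_x$ in $\Spa$.
So one such pattern $R$ has probability at least $\eps/N$.
Clearing denominators in the columns gives crossing edges $f_1,\dots,f_\ell\in R$ such that $\sum_p\one_{f_p}$ takes the same value $b\geq1$ on all cells.
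As there are finitely many patterns, $b$ can be chosen to depend only on $m$ and $s$.

Now sample $b$ tuples from each $\Omega_i$.
The probability that two of them come from the same block is at most $(sb)^2/L$.
If this is less than $(\eps/N)^{b^s}$, then Lemma~\ref{lem:box} and the last two paragraphs of the proof of Proposition~\ref{prp:switching} give a perfect matching on a union of $sb$ blocks, at least $b$ of which are bad.
This contradicts minimality.
Hence $L\leq(sb)^2(N/\eps)^{b^s}$, and the blocks that are not bad form the desired matching.
\end{proof}

\subsection*{Robustness}

For $m=2$ and even $s$, the constant $1-1/m$ in Theorem~\ref{thm:main} cannot be lowered.
Indeed, the disjoint union of two odd cliques of about equal order has no perfect matching, although about half of the $s$-sets through any vertex induce a graph that has one.
We do not know the best constant for $m\geq3$.

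\subsection*{Exceptional vertices}

Lang also proves a variant of his main theorem~\cite[Theorem 2.10]{Lan23}, in which the fractional matchings may have a small defect but must survive the deletion of a small linear set of vertices.
We have not treated this variant, and it would be interesting to obtain it by switching too.

\appendix

\section{Inheritance of minimum degrees}

The following well-known fact (compare~\cite[Lemma 2.9]{Lan23}) was used to deduce Theorem~\ref{thm:thresholds} from Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:inheritance}
Let $1\leq d<k$, $\delta\geq0$ and $\mu>0$.
Let $s$ be large in terms of $k$ and $\mu$, and let $n$ be large in terms of $k$, $\mu$ and $s$.
If $G$ is an $n$-vertex $k$-graph with $\delta_d(G)\geq(\delta+\mu)\binom{n-d}{k-d}$, then each vertex $v$ lies in at least $(1-1/s^2)\binom{n-1}{s-1}$ sets $S$ of size $s$ with $\delta_d(G[S])\geq(\delta+\mu/2)\binom{s-d}{k-d}$.
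\end{lemma}

We use the bounded differences inequality~\cite{McD89}.
It states that if $Y$ is a function of at most $s$ independent random variables, and changing one of them changes $Y$ by at most $c$, then $\Pr(Y\leq\Exp[Y]-\lambda)\leq\exp(-2\lambda^2/(sc^2))$ for all $\lambda>0$.

\begin{proof}
Put $z_1=v$, and choose $z_2,\dots,z_s\in V(G)$ uniformly and independently.
For a $d$-set $D\subset[s]$, let $Y_D$ be the proportion of the $(k-d)$-sets $T\subset[s]\setminus D$ for which $\{z_i\colon i\in D\cup T\}$ is an edge of~$G$.
Condition on distinct values of the $z_i$ with $i\in D$.
Each $T$ with $1\notin T$ then gives an edge with probability at least $\delta+7\mu/8$.
Moreover, any fixed index lies in a proportion of at most $k/s$ of the sets $T$.
So $\Exp[Y_D]\geq\delta+3\mu/4$, and changing one of the remaining $z_i$ changes $Y_D$ by at most $k/s$.
It follows that $Y_D<\delta+\mu/2$ with probability at most $\exp(-\mu^2s/(8k^2))$.

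Hence, with probability at least $1-s^d\exp(-\mu^2s/(8k^2))-s^2/n\geq1-1/s^2$, the vertices $z_1,\dots,z_s$ are distinct and form a set $S$ as in the statement.
Each $s$-set through $v$ arises with probability $(s-1)!/n^{s-1}\leq1/\binom{n-1}{s-1}$, and the lemma follows.
\end{proof}

\end{document}
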